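# Weak Ergodicity Breaking and the Sign-Time Distribution of Kardar-Parisi-Zhang Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi and Akimoto observed, in experiments and simulations, that the time-averaged sign of Kardar-Parisi-Zhang (KPZ) fluctuations stays random at long times, with a broad distribution unlike that of the renewal process. We prove this weak ergodicity breaking for the KPZ fixed point, in both the circular and the flat geometry, and determine the edges of the distribution. It has a density that is positive throughout $(-1,1)$. Its mass within $\epsilon$ of $\pm1$ is of exact order $\epsilon^{\theta_\pm}$, where $\theta_\pm$ are the persistence exponents. An integral test decides how closely a single interface approaches these edges. The sign may be measured from any level. For all levels but at most one, the distribution differs from every Lamperti law, and at no level does the time-averaged sign evolve as in a renewal process.

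## 1 Introduction

Interfaces in the $(1+1)$-dimensional KPZ class [1] grow linearly in time, with fluctuations of order $t^{1/3}$ whose statistics distinguish circular from flat growth. The universal limit of these fluctuations is the KPZ fixed point [2]. It can be built from the directed landscape [3], the scaling limit of several solvable growth models [4].

Much is now known about its time correlations. There are multi-time formulas [5,6], proofs of covariance exponents [7–9], a quantitative description of the memory of circular interfaces [10], and laws of the iterated logarithm for high peaks [11]. These results concern finitely many times or extreme heights. The persistence probability, that the fluctuation keeps its sign over a long interval, depends on the whole history at typical heights. It has been measured to decay with exponents $\theta_+\approx\theta_-\approx0.8$ in the circular case and $\theta_+\approx1.35$, $\theta_-\approx1.85$ in the flat case [12,13].

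Takeuchi and Akimoto [14] studied the time average $\bar\sigma$ of the sign. Their data indicate that it has a broad limit law, a signature of weak ergodicity breaking (WEB) [15]. The law appeared to be universal within each geometry, and different from the Lamperti law of the renewal process (RP) [16,17].

Such sign-time distributions had been introduced for coarsening and diffusion [18,19] and simulated for interfaces [20]. Those works expect their edges to be governed by the persistence exponent. This is exact for RP, and Molchan [21] treated fractional Brownian motion at the level of exponents. For KPZ, scale invariance readily suggests a random limit, but we know of no earlier proof concerning its shape. Here we prove the edge relation up to constant factors and derive the structure of the WEB from it.

## 2 Our approach

Let $\mathcal L(y,s;x,t)$ be the directed landscape (Appendix A). The circular and flat KPZ fixed points are
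$$h(x,t)=\mathcal L(0,0;x,t)\qquad\text{and}\qquad h(x,t)=\max_y\mathcal L(y,0;x,t).$$
In these two cases $h(0,1)$ has, respectively, the GUE and a rescaled GOE Tracy-Widom law. Both have positive continuous densities on $\mathbb R$. Fix a geometry and a level $a\in\mathbb R$, and set
$$\sigma(t)=\operatorname{sign}\big[h(0,t)-at^{1/3}\big],\qquad \bar\sigma_T=\frac1T\int_0^T\sigma(t)\,dt .$$
The choice $a=\mathbb E h(0,1)$ gives the sign studied in [14]. By scale invariance, the law $\mu$ of $\bar\sigma_T$ does not depend on $T$. Constants $c,C>0$ may depend on $a$ and change from line to line, and $\asymp$ means equality up to such factors.

Choose a sign and put $Y(t)=\pm[h(0,t)-at^{1/3}]$. Let $N(I)$ be the length of $\{t\in I:Y(t)\le0\}$, so that almost surely
$$1\mp\bar\sigma_T=2N([0,T])/T.\tag{1}$$
With $I_k=[2^{k-1},2^k]$, we compare strict persistence with a version that tolerates short sign reversals:
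$$S_n=\{Y>0\text{ on }[1,2^n]\},\qquad R_n=\{N(I_k)\le2^{k/2}\text{ for }1\le k\le n\}.$$
Write $p_n=\mathbb P(S_n)$, and take $S_0$ and $R_0$ to be the sure event.

**Proposition 1.** *For each geometry, level and sign there is $\theta=\theta_\pm(a)\in(0,\infty)$ such that, for $n,m\ge1$ and $d\ge0$,*

(a) $c\,2^{-\theta n}\le p_n\le2^{-\theta n}$;

(b) $\mathbb P(R_n)\le Cp_n$;

(c) $\mathbb P\big(S_n\cap\{Y>0\text{ on }[2^{n+d},2^{n+d+m}]\}\big)\le Cp_np_m$.

Part (a) identifies $\theta_\pm$ as the persistence exponents. Part (b) is the key to the sign time. A trajectory with only brief reversals must reach the level and barely overshoot it. Appendix B shows that such near misses are rare even after conditioning on a rare past. Appendix C turns this into a renewal inequality for the survival probability, uniform over initial profiles. The passage from an exponent to bounds with constants is in the spirit of Lawler's work on Brownian intersection exponents [22].

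## 3 Results

All statements hold for both circular and flat interfaces.

### 3.1 Distribution of the time-averaged sign

**Theorem 1.** *For every level $a$ and $0<\epsilon\le1$,*
$$\mu([1-\epsilon,1])\asymp\epsilon^{\theta_+},\qquad \mu([-1,-1+\epsilon])\asymp\epsilon^{\theta_-}.\tag{2}$$
*Moreover $\mu$ has a density $\rho$, and for almost every $x\in(-1,1)$,*
$$\rho(x)\ge c\,(1-x)^{\theta_+-1}(1+x)^{\theta_--1}.\tag{3}$$

By (2), neither exponent in (3) can be lowered. In particular, the density diverges at an edge whose persistence exponent is below one, as the measured circular exponents are.

*Proof.* Take $T=2/\epsilon$. By (1), the event in (2) is $\{N([0,T])\le1\}$. It contains $\{Y>0\text{ on }[1,T]\}$ and is contained in $R_{\lfloor\log_2T\rfloor}$. Proposition 1(a,b) gives (2). Hence $\mu$ has no atoms at $\pm1$.

The process $m(s)=\bar\sigma_{e^s}$ is stationary and Lipschitz, with $m'=\sigma-m$ almost everywhere. Stationarity gives $\mathbb E[\psi'(m)(\sigma-m)]=0$ for smooth $\psi$. Thus $\mathbb E[\sigma\mid m]=m$, an identity of Pitman and Yor [23]. Since $|m'|=1-\sigma m$, we get $\mathbb E[\,|m'|\mid m]=1-m^2$. The area formula now yields, for Borel $A$ and $B>1$,
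$$\log B\int_A(1-x^2)\,\mu(dx)=\int_A\mathbb E\,\#\{s\in[0,\log B]:m(s)=x\}\,dx .$$
So $\mu$ has a density. For almost every $x$,
$$(1-x^2)\rho(x)\log B\ \ge\ \mathbb P\big(x\text{ lies between }\bar\sigma_T\text{ and }\bar\sigma_{BT}\big),\tag{4}$$
where the right side does not depend on $T$.

Let $x=1-2/T$ with $T\ge B^2$, and use the sign $+$. If both $\bar\sigma_T\ge x$ and $\bar\sigma_{BT}\ge x$, then $N([0,T])\le1$ and $N([0,BT])\le B\le T^{1/2}$. This implies $R_{\lfloor\log_2BT\rfloor}$. Therefore
$$\mathbb P(\bar\sigma_T\ge x>\bar\sigma_{BT})\ge cT^{-\theta_+}-C(BT)^{-\theta_+},$$
with $c,C$ independent of $B$. Fixing $B$ large proves (3) near $1$. The edge $-1$ is treated in the same way.

For the remaining range $|x|\le1-\eta$, ergodicity (Lemma 1(c)) and (2) provide a $B$ with $\mathbb P(\bar\sigma_1>1-\eta,\ \bar\sigma_B<-1+\eta)>0$. Then (4) applies again. ∎

### 3.2 Comparison with the renewal process

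The scaling limit of RP with index $\alpha\in(0,1)$ is obtained from the range of an $\alpha$-stable subordinator, by giving the complementary intervals independent, identically distributed signs. We allow any bias, provided both signs occur. The time-averaged sign then has a Lamperti law, whose mass within $\epsilon$ of *either* edge is of order $\epsilon^\alpha$ [16,17].

**Theorem 2.** (i) *$\theta_-(a)$ is convex and strictly decreasing, and $\theta_+(a)$ is nondecreasing. For all levels $a$ but at most one, $\mu$ is not a Lamperti law of any index or bias.*

(ii) *For every level $a$, the law of the process $(\bar\sigma_T)_{T>0}$ differs from its counterpart for RP of any index and bias.*

*Proof.* (i) Monotonicity is clear. For the sign $-$, Lemma 1(a) shows that $p_n$ is log-concave in $a$. So $\theta_-=-\lim n^{-1}\log_2p_n$ is convex. It is positive, and $\theta_-\le-\log_2p_1\to0$ as $a\to\infty$. A convex nonincreasing function with these properties is strictly decreasing. Hence $\theta_+=\theta_-$ for at most one $a$, and (2) excludes a Lamperti law at all other levels.

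(ii) Suppose the two laws agree for some $\alpha$. They then agree for all the times $T_+(I)$ spent with positive sign in intervals $I$. Take $Y(t)=h(0,t)-at^{1/3}$. We use the inequality
$$h(0,t')\ge h(0,t)+\mathcal L(0,t;0,t'),\qquad t<t',\tag{5}$$
whose last term is independent of the past up to time $t$.

First consider the event $0<T_+([1,1+\epsilon])<\epsilon$. For RP it requires a renewal in $[1,1+\epsilon]$, which has probability $O(\epsilon^{1-\alpha})$ by Dynkin's law [17]. For KPZ and small $\epsilon$, it occurs if $-\epsilon^{1/3}<Y(1)<0$ and $\mathcal L(0,1;0,1+\epsilon)>2\epsilon^{1/3}$. This has probability at least $c\epsilon^{1/3}$. Thus $\alpha\ge2/3$.

Next consider
$$H_\epsilon=\{T_+([1,2]\cup[3,4])=0,\ \ 0<T_+([2,3])\le\epsilon\}.$$
For RP, look at the intervals following the first renewal after time $2$. On $H_\epsilon$, a negative interval of length at least $1$ precedes every positive one longer than $\epsilon$. The intervals form a Poisson process, so $\mathbb P(H_\epsilon)\le C\epsilon^\alpha$.

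For KPZ let
$$F(b)=\mathbb P\big(Y<0\text{ on }[1,2]\cup[3,4],\ Y\le b\text{ on }[2,3]\big).$$
Then $F(0)>0$, and $F$ is log-concave by Lemma 1(a). Also $F(\infty)>F(0)$, because three successive requirements each have positive conditional probability:

- $Y<0$ on $[1,2]$, by Proposition 1(a);
- $Y(5/2)>0$, by (5);
- $Y<0$ on $[3,4]$, by Lemma 1(b), since $h(\cdot,5/2)$ grows sublinearly.

Concavity of $\log F$ therefore gives $F(\delta)-F(0)\ge c\delta$ for small $\delta$.

Let $\tau_1$ be the first time from $2$ on with $Y\ge0$, and $\tau_{i+1}$ the first such time from $\tau_i+\delta^3$ on. If $T_+([2,3])>(k+1)\delta^3$, then $\tau_k+\delta^3\le3$. Given the past at $\tau_i$, the event $\mathcal L(0,\tau_i;0,\tau_i+\delta^3)>2\delta$ has a fixed probability $q>0$. By (5) it forces $Y(\tau_i+\delta^3)>\delta$. Hence
$$\mathbb P\big(\max\nolimits_{[2,3]}Y\le\delta,\ T_+([2,3])>(k+1)\delta^3\big)\le(1-q)^k .$$
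Taking $k=\lfloor\delta^{-1/2}\rfloor$ and $\epsilon=2\delta^{5/2}$ gives $\mathbb P(H_\epsilon)\ge c\delta-(1-q)^k\ge c'\epsilon^{2/5}$. Thus $\alpha\le2/5$, a contradiction. ∎

### 3.3 Single interfaces

The distribution $\mu$ and both exponents can be recovered from one realization. Part (ii) below is an analogue of the Chung–Erdős test for coin tossing [24].

**Theorem 3.** (i) *Almost surely,*
$$\frac1{\log T}\int_1^T\sigma(t)\,\frac{dt}t\to\mathbb E\sigma(1),\qquad \frac1{\log T}\int_1^T\delta_{\bar\sigma_t}\,\frac{dt}t\Rightarrow\mu ,$$
*and every point of $[-1,1]$ is a limit point of $\bar\sigma_T$.*

(ii) *Let $\phi:[1,\infty)\to(0,1]$ be nonincreasing. The event*
$$\{1\mp\bar\sigma_T\le\phi(T)\text{ for arbitrarily large }T\}$$
*has probability $0$ if $\int_1^\infty\phi(T)^{\theta_\pm}\,dT/T$ converges, and probability $1$ if it diverges.*

So the closest approaches of $\bar\sigma_T$ to $\pm1$ are at distance $(\log T)^{-1/\theta_\pm+o(1)}$.

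*Proof.* Part (i) follows from Birkhoff's theorem, Lemma 1(c) and (3).

For (ii), the integral converges or diverges together with $\sum_n\phi(2^n)^\theta$. If the inequality holds for some $T\in[2^n,2^{n+1}]$, then (1) gives $1\mp\bar\sigma_{2^n}\le2\phi(2^n)$. The convergent case follows from (2) and the Borel–Cantelli lemma.

In the divergent case let $m_n=\lceil\log_2(2/\phi(2^n))\rceil$ and $E_n=\{Y>0\text{ on }[2^{n-m_n},2^n]\}$. Then $E_n$ implies the inequality at $T=2^n$, and $\mathbb P(E_n)\asymp\phi(2^n)^\theta$. Let $n<n'$.

- If $n'-m_{n'}\ge n$, Proposition 1(c) gives $\mathbb P(E_n\cap E_{n'})\le C\,\mathbb P(E_n)\mathbb P(E_{n'})$.
- Otherwise the intervals overlap, and $\mathbb P(E_n\cap E_{n'})\le p_{m_n+n'-n}\le C2^{-\theta(n'-n)}\mathbb P(E_n)$.

By the Kochen–Stone lemma [25], infinitely many $E_n$ occur with positive probability. Finally, replacing $\bar\sigma_T$ by $\bar\sigma_{\lambda T}$ with $\lambda\ge1$ enlarges the event in (ii), since $\phi$ is nonincreasing, and preserves its probability. The event is therefore invariant up to null sets. By ergodicity it has probability one. ∎

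### 3.4 Microscopic models

**Corollary 1.** *Let $H(t)$ be a measurable process such that $[H(Tt)-v_\infty Tt]/(\Gamma T)^{1/3}$ converges to $h(0,t)$ in finite-dimensional distributions. Let $r(t)=v_\infty t+(a+o(1))(\Gamma t)^{1/3}$ be deterministic. Then*
$$\frac1T\int_0^T\operatorname{sign}[H(t)-r(t)]\,dt\ \Rightarrow\ \mu .$$

*Proof.* The $k$th moment is the integral over $[0,1]^k$ of $\mathbb E\prod_i\operatorname{sign}[H(Tt_i)-r(Tt_i)]$. The integrand converges because $h(0,t)$ has no atoms. Bounded convergence gives convergence of all moments, and these determine $\mu$. ∎

The median of $H(t)$ is always an admissible $r(t)$. So is the ensemble average, if the rescaled heights are uniformly integrable. The convergence and moment bounds of [4] thus give circular WEB, exactly as defined in [14], for the polynuclear growth droplet and for exponential and geometric last passage percolation. The totally asymmetric exclusion process with alternating initial data [2,4], centered at its median, is a flat example.

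## 4 Concluding remarks

The WEB reported in [14] is a theorem for the KPZ fixed point and for models converging to it. Its limit law is equivalent to Lebesgue measure on $[-1,1]$, and its edges carry the persistence exponents. The time-averaged sign is not governed by a renewal process, although its edges relate to persistence just as they do for RP.

Several questions remain. We do not compute $\theta_\pm$, prove that the ratios in (2) converge, or give a pointwise upper bound matching (3). The recurrence-time comparison of [14] is not addressed here. We also do not locate the possible exceptional level in Theorem 2(i). The measurements suggest that the mean level is not exceptional for flat interfaces, but may be close to exceptional for circular ones. Theorem 2(ii) applies in either case.

## Appendix A Studied systems

We use the following published facts. Put $\mathcal R(y,s;x,t)=\mathcal L(y,s;x,t)+(x-y)^2/(t-s)$.

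**(A1)** [3, Def. 1.4, Sects. 9–10] $\mathcal L$ is continuous on $\{s<t\}$ and independent over disjoint time intervals. For $r<s<t$,
$$\mathcal L(z,r;x,t)=\max_y\,[\mathcal L(z,r;y,s)+\mathcal L(y,s;x,t)].$$
Its law is unchanged when time, space and height are scaled by $T$, $T^{2/3}$ and $T^{1/3}$. The law of $\mathcal R$ is invariant under time shifts, spatial reflection, and the maps $(x,t)\mapsto(x+c_0+c_1t,t)$. For $x\ge0$, the difference $\mathcal L(y,s;x,t)-\mathcal L(y,s;0,t)$ is nondecreasing in $y$.

**(A2)** [3, Cor. 10.7, weakened] For $s<t$ in a fixed bounded interval and all $x,y$,
$$|\mathcal R(y,s;x,t)|\le Z(1+|x|+|y|)^{1/8},\qquad \mathbb P(Z>z)\le Ce^{-cz^{3/2}}.$$

**(A3)** [3, Prop. 1.6, weakened] On a compact subset of $\{s<t\}$, we have $|\mathcal R(u)-\mathcal R(v)|\le Z'(\tau^{3/10}+\xi^{2/5})$. Here $\tau,\xi$ are the temporal and spatial distances between $u$ and $v$, and $Z'$ has all moments.

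**(A4)** [26, Cor. 1.3] The process $\mathcal L(0,0;x,1)-\mathcal L(0,0;0,1)$, $x\in[0,1]$, has a bounded density with respect to Brownian motion of variance $2$.

**(A5)** [4] Rescaled exponential last passage percolation converges in distribution to $\mathcal L$.

Let $\mathcal F_t$ be generated by the landscape between times $0$ and $t$. By continuity, independence of past and future extends to stopping times. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than every power of the small parameter ($\delta$ or $1/T$).

**Lemma 1.** (a) *Values of $\mathcal L$ are associated: increasing events are positively correlated, as are decreasing events. The probability that $h(0,\cdot)$ stays below, or strictly below, given continuous barriers on finitely many compact intervals is log-concave in the barriers.*

(b) *For $0<s\le s'$ and any $\kappa,M$, with positive probability $\kappa|x|+\mathcal L(x,0;0,t)<-M$ for all $x\in\mathbb R$ and $t\in[s,s']$.*

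(c) *The stationary process $e^{-s/3}h(0,e^s)$ is ergodic.*

*Proof.* (a) Last passage times are increasing convex functions of independent exponential weights. They are therefore associated [27]. By Prékopa's theorem [28], their joint distribution functions are log-concave. Both properties pass to the limit in (A5), and from finitely many points to intervals by continuity. Strict barriers follow by a monotone limit.

(b) By (A2), the inequality holds with positive probability outside a large compact set of $(x,t)$. By continuity and the unbounded Tracy-Widom support, it holds with positive probability on a neighborhood of any given point. Take a finite cover and use association.

(c) An invariant event can be approximated by events depending on a bounded range of $s$, and this range can be shifted toward $-\infty$. So the event belongs to the completion of every $\mathcal F_t$, $t>0$. It is then independent of the landscape at positive times, which determines $h$ by continuity. ∎

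We also need to restart the interface. For continuous $f$ and $t>1$, let
$$h^f(x,t)=\sup_y\,[f(y)+\mathcal L(y,1;x,t)],\qquad f_j(x)=2^{-j/3}h^f(2^{2j/3}x,2^j).$$
Write $h_j$, $j\ge0$, for the similarly rescaled profiles of $h$, so that $h=h^{h_0}$ after time $1$. Introduce two envelopes:

- flat case: $\overline f(y)=|y|^{1/4}$ and $\underline f=-\overline f$;
- circular case: $\overline f(y)=-y^2/2$, while $\underline f(0)=0$ and $\underline f=-\infty$ elsewhere.

Let $\overline h,\underline h$ be their evolutions from time $1$. Let $K(f)$ be the least $\lambda\ge1$ with $\underline f-\lambda\le f\le\overline f+\lambda$. We consider only $f$ with $K(f)<\infty$. Then
$$\underline h-K(f)\le h^f\le\overline h+K(f).\tag{6}$$

**Lemma 2.** (a) *$K(h_0)$ has all moments. For $j\ge1$,*
$$K(f_j)\le2^{-j/3}K(f)+W_j,$$
*where $W_j$ depends only on the landscape between times $1$ and $2^j$, and each moment of $W_j$ is bounded uniformly in $j$.*

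(b) *W.o.p. as $T\to\infty$, $\ \overline h(0,t)-\underline h(0,t)\le T^{1/4}$ for all $t\in[T,4T]$.*

(c) *W.o.p. as $\delta\to0$, $\ |Y(t)-Y(t')|\le\delta$ for all $t,t'\in[1,4]$ with $|t-t'|\le\delta^4$.*

*Proof.* For (a) and (b), rescale time by $T\ge2$ and move the starting time to $0$. The flat envelopes become $\pm T^{-1/6}|y|^{1/4}$. The circular upper envelope becomes $-Ty^2/2$.

(a) Take $T=2^j$, so the elapsed time is $1-1/T$. In the flat case, (A2) bounds the absolute values of both evolved envelopes by
$$2^{-1/6}|x|^{1/4}+Z(1+2|x|)^{1/8}+C(1+Z^2)\le|x|^{1/4}+C'(1+Z^2).$$
In the circular case,
$$\frac{Ty^2}2+\frac{(x-y)^2}{1-1/T}\ge\max\Big(\frac23x^2,\,y^2\Big)\ge\frac59x^2+\frac16y^2 .$$
So the evolved upper envelope is at most $-x^2/2+C(1+Z^2)$, and the lower one is at least $-Z$ at $x=0$. Now use (6). The same bounds hold for $h_0$.

(b) The rescaled target is $T^{-1/12}$, and elapsed times lie in $[1/2,4]$. Let $y$ be a maximizer for the upper envelope. In the flat case (A2) gives $|y|\le C(1+Z)$, and the difference is at most $2T^{-1/6}|y|^{1/4}$.

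In the circular case $Ty^2/2\le2Z(1+|y|)^{1/8}$, so $|y|\le CT^{-2/5}$ when $Z\le T^{1/5}$. By (A3), the difference is then at most $CZ'T^{-4/25}$. Both bounds are below $T^{-1/12}$ w.o.p.

(c) The circular case follows from (A3). In the flat case, w.o.p. all maximizers for $h(0,t)$, $t\in[1,4]$, satisfy $|y|\le\delta^{-1/2}$. Take an integer $|i|\le\delta^{-1/2}+1$ and $t_0\in[1,4]\cap\delta\mathbb Z$. The symmetry $(x,t)\mapsto(x-i+it/t_0,t)$ carries the points $(y,0;0,t)$ with $|y-i|\le1$ and $|t-t_0|\le2\delta$ into a fixed compact set.

By (A3), changing $t$ by at most $\delta^4$ therefore changes $\mathcal R$ by at most $CZ'\delta^{6/5}$. The parabola and $at^{1/3}$ change by $O(\delta^3)$. A union bound over $(i,t_0)$ finishes the proof. ∎

## Appendix B Near misses

Let $M_\delta=\{\min_{[1,2]}Y\le0,\ \min_{[1,4]}Y\ge-\delta\}$.

**Lemma 3.** *For every $p>0$ there are $c,C>0$ such that, for all $\delta>0$ and $E\in\mathcal F_1$,*
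$$\mathbb P(E\cap M_\delta)\le C\delta^c\,\mathbb P(E)+C\delta^p .$$

*Proof.* We may assume $\delta$ is small. Put $n=\lfloor\frac12\log_2(1/\delta)\rfloor$ and $\ell_j=8^j\delta^3$ for $0\le j\le n$. Thus $\delta\le\ell_j^{1/3}\le\delta^{1/2}$. For fixed $t\in[1,2]$, let $t_j=t+\ell_j$ and $t_{-1}=t$. Define
$$G_j=\begin{cases}\ell_j^{-1/3}\sup_x\big[h(x,t_j)-h(0,t)-2\ell_j^{-1/3}|x|\big]&\text{for the sign }+,\\[3pt] \ell_j^{-1/3}\big[h(0,t)-h(0,t_j)\big]&\text{for the sign }-.\end{cases}$$
Steps 1 and 2 show that there is $\Lambda>0$ such that, uniformly in $t$,
$$\mathbb P\Big(\sum_{j<n}\max(G_j,0)>\Lambda n\Big)\le C\delta^{p+4}.\tag{7}$$

*Step 1: the landscape after time $t$.* Let $Z_i$ be the least constant in (A2) for the pair of times $(t_{i-1},t_i)$, after rescaling time by $\ell_i$. The $Z_i$ are independent and have uniform tails. For the sign $-$, (5) gives $G_j\le\sum_{i\le j}2^{i-j}Z_i$.

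For the sign $+$, fix $j$. For $-1\le i\le j$ put
$$\kappa_i=\ell_j^{-1/3}(1+2^{i-j}),\qquad \Phi_i=\sup_x\,[h(x,t_i)-h(0,t)-\kappa_i|x|].$$
The composition law gives
$$\Phi_i\le\Phi_{i-1}+\sup_{x,y}\big[\kappa_{i-1}|y|-\kappa_i|x|+\mathcal L(y,t_{i-1};x,t_i)\big].$$
In units where $\ell_i=1$, both slopes are at most $2$ and they differ by $\eta=2^{2(i-j)-1}$. In these units the last supremum is at most
$$\sup_{x,w}\big[2|w|-w^2-\eta|x|+Z_i(1+|w|+2|x|)^{1/8}\big]\le C\eta^{-1/7}(1+Z_i^{8/7}).$$
Multiplying by $(\ell_i/\ell_j)^{1/3}=2^{i-j}$ and summing, we obtain
$$G_j\le\Pi_j+C\sum_{i\le j}2^{(i-j)/2}(1+Z_i^{8/7}),$$
where
$$\Pi_j=\ell_j^{-1/3}\sup_x\big[h(x,t)-h(0,t)-\ell_j^{-1/3}|x|\big]\ge0.$$
For either sign, the $Z_i$ contribute at most $C\sum_{i<n}(1+Z_i^{8/7})$ to the sum in (7). These independent terms have uniformly bounded exponential moments. So their sum exceeds $\Lambda n/2$ with probability at most $e^{-(c\Lambda-C)n}$.

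*Step 2: the profile at time $t$.* We bound $\sum_j\Pi_j$ by a path-ordering comparison, as in [29]. By reflection it suffices to treat the supremum over $x\ge0$.

By (A2), w.o.p. $h(x,t)-h(0,t)\le\delta^{-1/2}x$ for all $x\ge1$, so these $x$ do not contribute. Also w.o.p., the optimal starting points for $h(x,t)$, $x\in[0,1]$, are at most $b=\delta^{-1/4}$. The monotonicity in (A1) then gives, for $x\in[0,1]$,
$$h(x,t)-h(0,t)\le\mathcal L(b,0;x,t)-\mathcal L(b,0;0,t)=:A(x)+2bx/t .$$
By (A1) and (A4), $A$ has a uniformly bounded density with respect to a Brownian motion $B$. Moreover $2b\le\ell_j^{-1/3}/2$. After Brownian scaling, it therefore suffices to bound $\sum_{j<n}\widetilde\Pi_j$, where
$$\widetilde\Pi_j=2^{-j}\sup_{x\ge0}\,[B(x)-2^{-j-1}x].$$
Put $x_{-1}=0$ and $x_i=4^i$ for $i\ge0$. The variables
$$\xi_i=2^{-i}\sup_{x\in[x_{i-1},x_i]}[B(x)-B(x_{i-1})]$$
are independent and have uniform Gaussian tails. For $x\in[x_{m-1},x_m]$ we have $B(x)\le\sum_{i\le m}2^i\xi_i$ and $x\ge\frac18\sum_{1\le i\le m}4^i$. Hence
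$$\widetilde\Pi_j\le2^{-j}\xi_0+\sum_{i\ge1}\big(2^{i-j}\xi_i-4^{i-j}/16\big)_+ .$$
All terms with $i>2n$ and $j<n$ vanish, except with probability $Ce^{-c4^n}$. Since $\sum_{d\in\mathbb Z}(2^d\xi-4^d/16)_+\le32\xi^2$, w.o.p.
$$\sum_{j<n}\widetilde\Pi_j\le2\xi_0+32\sum_{i=1}^{2n}\xi_i^2 .$$
The exponential Markov inequality again gives a bound $e^{-(c\Lambda-C)n}$. Taking $\Lambda$ large proves (7).

*Step 3: repeated chances to cross.* For the signs $+$ and $-$ respectively, let $D_j$ be the event
$$\sup_x\big[2\ell_j^{-1/3}|x|+\mathcal L(x,t_j;0,t_{j+1})\big]\le-(2\Lambda+4)\ell_j^{1/3},$$
$$\text{or}\qquad\mathcal L(0,t_j;0,t_{j+1})\ge(2\Lambda+4)\ell_j^{1/3}.$$
It is independent of $\mathcal F_{t_j}$. By scaling, Lemma 1(b) and the unbounded Tracy-Widom support, its probability is a constant $q\in(0,1)$. If $Y(t)\le\delta$, $G_j\le2\Lambda$ and $D_j$ occurs, then
$$Y(t_{j+1})\le\delta-4\ell_j^{1/3}+|a|\ell_{j+1}<-\delta,$$
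so $M_\delta$ fails. Let $J_k=\{j<k:G_j\le2\Lambda\}$. The sequence
$$(1-q)^{-|J_k|}\,\mathbf 1\{\text{no }D_j\text{ with }j\in J_k\text{ occurs}\}$$
is a martingale for $(\mathcal F_{t_k})$, starting from $1$. Outside the event in (7) we have $|J_n|\ge n/2$. So for any $E'\in\mathcal F_t$ on which $Y(t)\le\delta$,
$$\mathbb P(E'\cap M_\delta)\le(1-q)^{n/2}\,\mathbb P(E')+C\delta^{p+4}.$$

Finally, take a grid in $[1,2]$ with mesh at most $\delta^4$ and $O(\delta^{-4})$ points. Let $\tau$ be its first point with $Y\le\delta$. By Lemma 2(c), such a point exists on $M_\delta$, apart from an event of probability $O(\delta^p)$. Apply the last bound to $E'=E\cap\{\tau=t\}$ and sum over the grid. Since $(1-q)^{n/2}\le C\delta^c$, the lemma follows. ∎

## Appendix C Persistence with short sign reversals

We now prove Proposition 1. The standard consequence of association and scaling is
$$p_{n+m}\ge p_np_m.\tag{8}$$
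By continuity, persistence over a short interval has positive probability, so association also gives $p_1>0$. Fix $\beta\ge1$ with $p_1\ge2^{-\beta}$, and put $r=4\beta$.

Define $Y^f$ and $R_n^f$ from $h^f$ as $Y$ and $R_n$ were defined from $h$. Set
$$u_n(f)=\mathbb P(R_n^f),\qquad U_n=\sup_f\frac{u_n(f)}{K(f)^r}\le1 .$$
Since $p_n\le\mathbb P(R_n)=\mathbb Eu_n(h_0)\le CU_n$, we have $U_n\ge c2^{-\beta n}$. Our aim is the reverse bound $U_n\le Cp_n$.

After rescaling time by $2^j$, the tolerance in $I_{j+i}$ becomes $2^{(i-j)/2}\le2^{i/2}$. Thus, given $\mathcal F_{2^j}$, the conditions of $R_n^f$ on $I_{j+1},\dots,I_n$ hold with probability at most $u_{n-j}(f_j)$.

*Step 1: a renewal inequality.* Fix an integer $L_0\ge2$ and let $L=L_0+\lceil4\log_2K(f)\rceil$. For $k\ge L$ put $T=2^{k-1}$, so that $K(f)\le T^{1/4}$. Let $\mathcal G_k\in\mathcal F_{4T}$ be the event on which

- $K(h_0)\le T^{1/4}$;
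- the bound of Lemma 2(b) holds;
- $|Y(t)-Y(t')|\le T^{1/4}$ whenever $t,t'\in[T,4T]$ and $|t-t'|\le4T^{1/2}$.

By Lemma 2 and scaling, $\mathcal G_k$ holds w.o.p. On this event, (6) gives $|Y^f-Y|\le3T^{1/4}$ on $[T,4T]$.

On $R^f_{k+1}$, the set $\{Y^f\le0\}\cap[T,4T]$ has length less than $4T^{1/2}$. So every point of $[T,4T]$ is within $4T^{1/2}$ of a point of that interval where $Y^f>0$. Consequently $Y\ge-4T^{1/4}$ on $[T,4T]$ whenever both events occur. Define
$$B_k=R^f_{k-1}\cap\Big(\mathcal G_k^c\cup\big\{\min_{I_k}Y\le0,\ \min_{[T,4T]}Y\ge-4T^{1/4}\big\}\Big)\in\mathcal F_{2^{k+1}} .$$
For $n>L$, on $R_n^f$ either $Y>0$ on $[2^{L-1},2^{n-1}]$, or $B_k$ occurs for some $L\le k<n$. Therefore
$$u_n(f)\le p_{n-L}+\sum_{k=L}^{n-1}U_{n-k-1}\,\mathbb E\big[\mathbf 1_{B_k}K(f_{k+1})^r\big].\tag{9}$$
This also holds for $n\le L$ if we read $p_{n-L}=1$.

Apply Lemma 3, rescaled by $T$, with $E=R^f_{k-1}$, $\delta=4T^{-1/12}$ and $p=12(\beta+2)$. For some $\gamma\in(0,1/2]$ it gives
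$$\mathbb P(B_k)\le C2^{-2\gamma k}u_{k-1}(f)+C2^{-(\beta+2)k}.$$
By Lemma 2(a), $K(f_{k+1})\le1+W_{k+1}$ has uniformly bounded moments. Splitting according to whether $K(f_{k+1})^r\le2^{\gamma k}$, we find
$$\mathbb E\big[\mathbf 1_{B_k}K(f_{k+1})^r\big]\le C2^{-\gamma k}u_{k-1}(f)+C2^{-(\beta+1)k}\le C2^{-\gamma k}U_{k-1}K(f)^r .$$
Also, (8) gives $p_{n-L}\le2^{\beta L}p_n\le2^{\beta(L_0+1)}K(f)^rp_n$. Dividing (9) by $K(f)^r$ yields
$$U_n\le2^{\beta(L_0+1)}p_n+C\sum_{k=L_0}^{n-1}2^{-\gamma k}\,U_{k-1}U_{n-k-1}.\tag{10}$$
This holds for every $L_0\ge2$, with $C$ and $\gamma$ independent of $L_0$.

*Step 2: bootstrap.* Suppose $U_n\le C_sp_n^s$ for all $n$, with some $s\in[0,1)$. This is true for $s=0$. Put $s'=\min(1,s+\gamma/(2\beta))$. Using $p_{k+1}\ge2^{-2\beta}p_{k-1}$ and $p_{k+1}\ge2^{-\beta(k+1)}$, we get
$$U_{k-1}\le C_s'\,2^{\gamma k/2}\,p_{k+1}^{s'} .$$
Let $V_n=\max_{m\le n}U_m/p_m^{s'}$, which is finite. Since $p_{k+1}p_{m-k-1}\le p_m$, inequality (10) gives
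$$V_n\le2^{\beta(L_0+1)}+CC_s'V_n\sum_{k\ge L_0}2^{-\gamma k/2}.$$
Choose $L_0$ so that the coefficient of $V_n$ on the right is at most $1/2$. Then $V_n$ is bounded, so the hypothesis holds with $s'$ in place of $s$. After finitely many rounds we reach $s=1$:
$$u_n(f)\le CK(f)^rp_n\qquad\text{for all }n\text{ and }f.\tag{11}$$
Averaging over $f=h_0$ proves part (b).

*Step 3: the profile of a surviving interface.* Let $w_n=\mathbb E[\mathbf 1_{S_n}K(h_n)^r]$. For $n\ge j$, Lemma 2(a) applied from time $2^{n-j}$ gives
$$w_n\le2^{r-rj/3}w_{n-j}+Cp_{n-j}.$$
Take $j=15$ and use $p_{n-j}\le2^{\beta j}p_n$. Since $r=4\beta$ and $\beta\ge1$,
$$\frac{w_n}{p_n}\le\frac12\,\frac{w_{n-j}}{p_{n-j}}+C .$$
Hence $w_n\le Cp_n$. Lemma 2(a) then gives $\mathbb E[\mathbf 1_{S_n}K(h_{n+d})^r]\le Cp_n$ for all $d\ge0$. Conditioning on $\mathcal F_{2^{n+d}}$ and applying (11) proves part (c).

With $d=0$, part (c) and (8) read $p_np_m\le p_{n+m}\le Cp_np_m$. Fekete's lemma, applied to $p_n$ and to $Cp_n$, yields part (a) with some $\theta\in[0,\beta]$. If $\theta=0$, then $Y>0$ on $[1,\infty)$ with positive probability. This contradicts ergodicity, because $\mathbb P(Y(1)<0)>0$. Thus $\theta>0$. ∎
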